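\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Hom{\operatorname{Hom}}
\def\Exc{\operatorname{Exc}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cI{\mathcal I}
\def\cC{\mathcal C}
\def\cD{\mathcal D}

\begin{document}

\title[Non-K\"ahler deformations of Hermitian symmetric spaces]
{Rigidity of irreducible Hermitian symmetric spaces under non-K\"ahler deformations of Hironaka type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K\"ahler limit of an irreducible Hermitian symmetric space $S$ of compact type is biholomorphic to $S$.
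We prove the same for a smooth limit which is only assumed to admit a holomorphic map with projective fibers to a projective variety.
The result holds for every $S$, in particular for all Grassmannians.
The proof shows that lines through a general point do not break in the limit, by means of conics on the variety of minimal rational tangents.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{smooth limit} of a compact complex manifold $S$ is the central fiber $X_0$ of a proper holomorphic submersion $\pi\colon\cX\to\Delta$ over the unit disc whose fibers $X_t$, $t\neq0$, are biholomorphic to $S$.
We say that $S$ is \emph{nondeformable} if all its smooth limits are biholomorphic to $S$.
The question whether $\PP^n$ is nondeformable goes back to Kodaira-Spencer \cite{KS}.
For Hermitian symmetric spaces, the following is known.

\begin{theorem}[Siu \cite{Siu}, Hwang \cite{Hw95}, Theorem 1 of Hwang-Mok \cite{HM98}]\label{known}
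Let $X_0$ be a smooth limit of an irreducible Hermitian symmetric space $S$ of compact type.
If $S$ is a projective space or a hyperquadric, or if $X_0$ is K\"ahler, then $X_0$ is biholomorphic to $S$.
\end{theorem}

Hwang-Mok \cite{HM05} studied K\"ahler limits of the other rational homogeneous manifolds of Picard number 1; see Hwang \cite{Hw06} for a survey.
It is a long-standing problem whether the K\"ahler hypothesis can be removed from Theorem \ref{known}.
Recently, Li \cite{Li1} and Rao-Wang \cite{RW} have obtained nondeformability results for manifolds of nonnegative Kodaira dimension and for non-ruled manifolds, but these do not apply to rational manifolds.

A smooth limit of $S$ is a Moishezon manifold, and it might contain curves which are homologous to zero.
Such curves can split off from a degenerating line, and the argument of \cite{HM98} depends on the absence of this splitting.
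Non-K\"ahler limits of projective manifolds do exist.
Hironaka \cite{Hi62} constructed the first one by gluing local blow-ups of a projective manifold, and others are obtained by flopping a plane in the central fiber (see Li \cite{Li2}).

We will say that a compact complex manifold is \emph{of Hironaka type} if it admits a holomorphic map to a projective variety all of whose fibers, with the reduced structure, are projective.
Projective manifolds are of Hironaka type, and so are the manifolds obtained from a projective variety by a modification which is projective locally over the base.
The condition does not imply projectivity even when $b_2=1$ and the anticanonical bundle is big, as a small resolution of a cubic threefold with one node shows.
In this paper, we prove the following generalization of the theorem of Hwang and Mok.

\begin{theorem}\label{main}
Let $X_0$ be a smooth limit of an irreducible Hermitian symmetric space $S$ of compact type.
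If $X_0$ is of Hironaka type, then $X_0$ is biholomorphic to $S$.
\end{theorem}

This is a partial solution of the problem.
It leaves open the limits whose anticanonical bundle is not semiample, and those whose anticanonical contraction has a nonprojective fiber.

The main point is that a line $c$ through a very general point $x\in X_0$ meets no rational curve of anticanonical degree zero (Proposition \ref{unbroken}).
Otherwise, a dimension count gives a curve $r$ of degree zero such that both $c$ and $c\cup r$ are limits of lines of $X_t$, after a suitable choice of $x$ and $c$.
We join these two families of lines by a conic on the variety of minimal rational tangents of $X_t$.
Since the two limits have the same tangent direction at $x$, the conic degenerates to a double line.
We show that tangency implies equality for the lines on the two sheets of this double line, so that the extra component propagates along one sheet only.
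This is impossible where the sheets meet.

In Section 2, we construct the anticanonical contraction and collect facts about limits of lines.
Section 3 contains the argument just described.
In Section 4, we complete the proof along the lines of \cite{HM98}.

\section{Anticanonical contractions and limits of lines}

Let $\pi\colon\cX\to\Delta$ be a family as in Theorem \ref{main}. We will shrink $\Delta$ freely.
By Siu's theorem we may assume that $S$ has rank at least 2.
We put $n=\dim S$ and $A=K_{\cX}^{-1}$, and denote the Fano index of $S$ by $\iota=p+2$.
Because $X_0$ is diffeomorphic to $S$, it is simply connected, $H^2(X_0,\mathbb Z)\cong\mathbb Z$, and the $A$-degree of any compact curve in $\cX$ is divisible by $\iota$.

\subsection{The anticanonical contraction}

\begin{lemma}\label{contraction}
The manifold $X_0$ is Moishezon and $H^i(X_0,\cO)=0$ for $i>0$.
There is a holomorphic map $\varphi\colon\cX\to\PP^N\times\Delta$ over $\Delta$, with $\varphi^*\cO(1)=A^m$ for some $m>0$, such that
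\begin{enumerate}
\item $\varphi$ is an embedding over $\Delta\setminus\{0\}$;
\item $\varphi$ maps $X_0$ bimeromorphically onto a normal variety $Y$, with connected projective fibers;
\item for each $y\in Y$, there are a neighborhood $V$ of $y$ in $\PP^N\times\Delta$ and a line bundle $H$ on $\varphi^{-1}(V)$ which is ample on all fibers of $\varphi$ over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By semicontinuity $A|_{X_0}$ is big, so $X_0$ is Moishezon and has a Hodge decomposition.
Hence $H^1(X_0,\cO)=0$ and $\Pic(X_0)\subset H^2(X_0,\mathbb Z)$.
Let $g$ be a map from $X_0$ to a projective variety with projective fibers.
If $g$ is constant, then $X_0$ is projective and $A|_{X_0}$ is ample.
Otherwise $g^*\cO(1)$ is a nontrivial globally generated line bundle, so it has a positive power in common with $A|_{X_0}$.
In either case $A|_{X_0}$ is semiample, and a suitable power $A^m$ defines a map as in (2). In the second case, this map is the Stein factorization of $g$.

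The Kawamata-Viehweg vanishing theorem on a projective modification of $X_0$ gives $H^i(X_0,A^k)=0$ for $i>0$ and $k\geq0$, and the same vanishing holds on $S$.
Thus $R^i\pi_*A^k=0$ for $i>0$, and $\pi_*A^m$ is free and commutes with base change.
A basis of $\pi_*A^m$ defines $\varphi$, and (1) holds because $K_S^{-m}$ is very ample.

The Leray spectral sequence for $A^{mk}$ with $k\gg0$ shows that $R^2\varphi_*\cO=0$ near $Y$.
By the exponential sequence, the class of an ample line bundle on $\varphi^{-1}(y)$ is then the restriction of the Chern class of a line bundle $H$ defined near $\varphi^{-1}(y)$.
So $H$ is ample on this fiber, and hence on the nearby fibers (see Section 1 of Nakayama \cite{Na}).
\end{proof}

We denote by $\Exc\subset X_0$ the union of the positive-dimensional fibers of $\varphi$.
Outside $\Exc$, the map $\varphi$ is an embedding.
An irreducible curve is \emph{contracted} if it lies in a fiber of $\varphi$, or equivalently, if its $A$-degree is zero.

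\begin{lemma}\label{semismall}
Let $E\subset X_0$ be an irreducible subvariety and put $f=\dim E-\dim\varphi(E)$.
Then $\dim E+f\leq n$.
\end{lemma}

\begin{proof}
The complex $R\varphi_*\mathbb Q_{\cX}[n+1]$ is perverse over $\Delta\setminus\{0\}$ by Lemma \ref{contraction} (1).
The nearby cycle functor, shifted by $[-1]$, is exact for the perverse $t$-structure and commutes with proper direct images (see Sections 4.2 and 5.2 of Dimca \cite{Di}).
Since $\pi$ is smooth, it follows that $R\varphi_*\mathbb Q_{X_0}[n]$ is perverse.
Let $f'\geq f$ be the dimension of the fiber of $\varphi$ over a general point of $\varphi(E)$.
The sheaf $R^{2f'}\varphi_*\mathbb Q_{X_0}$ is nonzero at such a point, so the support condition gives $\dim\varphi(E)\leq n-2f'\leq n-2f$.
\end{proof}

\subsection{Lines and varieties of minimal rational tangents}

The lines of $S$ through a point are parametrized by their tangent directions, which form the \emph{variety of minimal rational tangents} $\cC\subset\PP^{n-1}$ of dimension $p$.

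\begin{proposition}[Hwang-Mok \cite{HM98}, \cite{HM99}]\label{vmrt}
The variety $\cC\subset\PP^{n-1}$ is a Segre variety $\PP^a\times\PP^b$ with $a,b\geq1$, a second Veronese variety, a hyperquadric, a Grassmannian $\Gr(2,k)$, the 10-dimensional spinor variety or the Cayley plane.
It is linearly nondegenerate and linearly normal, and it has the following properties:
\begin{enumerate}
\item any two points of $\cC$ lie on a line or a smooth conic contained in $\cC$;
\item the vectors $\alpha\wedge\beta$, where $[\alpha]\in\cC$ and $\beta$ lies in the affine tangent space of $\cC$ at $[\alpha]$, span $\wedge^2\mathbb C^n$.
\end{enumerate}
\end{proposition}

Property (1) is classical for the varieties in this list.
For (2), see Proposition 1.3.1 of \cite{HM99} or Theorem A of Liu \cite{Liu}.
We will use the next result both on $Y$ and on subvarieties of the fibers of $\varphi$.

\begin{proposition}[Theorems 3.3 and 3.4 of Kebekus \cite{Ke}]\label{kebekus}
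Consider a dominating family of rational curves on a complex projective variety, and assume that the members through a general point form a proper family of reduced irreducible curves.
Then for a general point $e$, the normalization of each member through $e$ is an immersion at the points over $e$, and only finitely many members have a branch at $e$ with a given tangent direction.
\end{proposition}

By Artin \cite{Ar}, $X_0$ is a smooth proper algebraic space.
So $\Hom(\PP^1,X_0)$ is an algebraic space with countably many irreducible components, and the deformation theory of rational curves in Chapter II of Koll\'ar \cite{Ko} applies to it.
Bend-and-break will be used only on projective varieties.
The \emph{locus} of an irreducible family of curves is the Zariski closure of the union of its members.
A \emph{contracted locus} is the locus of an irreducible component of $\Hom(\PP^1,X_0)$ consisting of nonconstant maps of $A$-degree zero.

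By a \emph{line} of $X_t$ we mean a map $c\colon\PP^1\to X_t$ of $A$-degree $\iota$. It is birational onto its image.
A \emph{pointed line} is a line up to the automorphisms of $\PP^1$ fixing $\infty$, and it is \emph{marked at} $c(\infty)$.

\begin{lemma}\label{general}
The following hold for all $x\in X_0$ outside a countable union of proper subvarieties.
\begin{enumerate}
\item The point $x$ lies neither in $\Exc$ nor in the locus of an irreducible family of nonfree rational curves.
\item If a cycle on $Y$ through $\varphi(x)$ is a limit of the images of lines in an irreducible family, then it is reduced and irreducible.
\item Each pointed line marked at $x$ is an immersion at $\infty$, and at most countably many of them have a given tangent direction.
\item Let $E$ be a contracted locus and let $\cI$ be an irreducible component of the space of free lines $c$ with $c(0)\in E$. If $c(\infty)=x$ for some $c\in\cI$, then the evaluation $\cI\to X_0$ at $\infty$ is dominant.
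\end{enumerate}
\end{lemma}

\begin{proof}
A family of nonfree curves is not dominating, so (1) and (4) follow from countability.
A one-parameter family of lines degenerates in $X_0$ to a connected cycle of rational curves of $A$-degree $\iota$.
All degrees are nonnegative multiples of $\iota$. Thus one component is a line of multiplicity one and the others are contracted.
If the image passes through $\varphi(x)$, then this line passes through $x\notin\Exc$, and $\varphi$ is birational on it.
This proves (2), and (3) follows by applying Proposition \ref{kebekus} on $Y$ to each dominating family of lines.
\end{proof}

From now on, a \emph{very general} point of $X_0$ is understood to have these properties.

\subsection{Limits of lines and their bubbles}

By the Chow lemma of Hironaka \cite{Hi75}, there is a modification $\mathcal W\to\cX$, biholomorphic over $\Delta\setminus\{0\}$, with $\mathcal W$ projective over $\Delta$.
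Let $\cM$ be the closure of the set of pointed lines of the $X_t$, $t\neq0$, in the relative moduli space of one-pointed stable maps of genus zero to $\mathcal W$.
It is projective over $\Delta$.
Each $b\in\cM$ gives a map of $A$-degree $\iota$ from a pointed tree of smooth rational curves to a fiber of $\pi$, which we call the \emph{tree} $b$.
Locally on $\cM$, after a finite branched covering, these trees form a holomorphic family.

A tree has exactly one \emph{main component}, which is a line, and its other components have $A$-degree zero.
Collapsing the latter, we regard the main component as a pointed line $c_b$.
A subtree attached to the main component is a \emph{bubble} if its map to $\cX$ is not constant.
We note three consequences of the stabilization of maps in families.
First, the pointed map $\gamma_b=\varphi\circ c_b$ depends holomorphically on $b$, and it determines $c_b$ when $b$ is marked outside $\Exc$.
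Second, the trees without bubbles form an open set on which $c_b$ depends holomorphically on $b$.
Third, along an irreducible compact curve in $\cM$ the combinatorial type is constant outside a finite set, so either finitely many or all but finitely many of the trees have a bubble.

\begin{lemma}\label{degree}
Let $T\subset\cM$ be a compact connected set of trees, marked at a point $x\in X_0\setminus\Exc$, which all have the same main component $c$.
\begin{enumerate}
\item Let $q\in\PP^1$, and take $H$ as in Lemma \ref{contraction} for $y=\varphi(c(q))$. The $H$-degree of the bubble of $b$ at $q$, taken to be zero if there is none, is independent of $b\in T$.
\item There are no sequences $b_i,b_i'\in\cM$ approaching $T$ such that, for every $i$, the trees $b_i$ and $b_i'$ have the same main component, $b_i$ has no bubble, and $b_i'$ has a bubble.
\end{enumerate}
\end{lemma}

\begin{proof}
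Since $\varphi\circ c$ is birational onto its image, it has no automorphisms.
So we can choose continuous parametrizations of the nearby pointed maps, and in particular of $\gamma_b$ for $b$ near $T$.
Take a coordinate ball $O\subset\varphi^{-1}(V)$ around $c(q)$ and a trivialization of $H$ on $O$.
Let $D$ be a closed disc centered at $q$ such that $c(D)\subset O$ and $c(D\setminus\{q\})\cap\Exc=\emptyset$.
For $b$ near $T$, the part of the tree $b$ lying over $D$ is mapped into $\varphi^{-1}(V)$.
It has no bubble over $\partial D$, and its boundary is mapped into $O$, because $\varphi$ is an embedding near $c(\partial D)$.
Let $\nu(b)$ be the degree of $H$ on this part, relative to the trivialization on the boundary.
This integer is locally constant, and hence constant in a neighborhood of $T$.
For $b\in T$ it equals the degree of the bubble at $q$, which proves (1).

In (2), we may assume that the attaching points of bubbles of $b_i'$ converge to a point $q$.
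For this $q$ and large $i$, the difference $\nu(b_i')-\nu(b_i)$ is the total $H$-degree of the bubbles of $b_i'$ attached in $D$.
It is positive, contrary to the constancy of $\nu$.
\end{proof}

\section{Lines meeting contracted rational curves}

We first move a line meeting a contracted rational curve into general position.
The estimate (2) below is of the kind used for extremal contractions by Wi\'sniewski \cite{Wis} and for symplectic contractions by Wierzba \cite{Wie}.

\begin{lemma}\label{position}
Assume that a line through a very general point of $X_0$ meets a contracted rational curve.
Then there is a line $c$ of $X_0$, with $x=c(\infty)$ very general, which has the following properties.
Put $e=c(0)$, let $F$ be the fiber of $\varphi$ through $e$, and take $H$ as in Lemma \ref{contraction}.
\begin{enumerate}
\item There are rational curves in $F$ through $e$. They all lie in a subvariety $F'\subset F$ which is smooth at $e$.
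\item If $r\colon\PP^1\to F$ has minimal $H$-degree among the nonconstant maps with $r(0)=e$, then $r'(0)\neq0$ and $\dim_{[r]}\Hom(\PP^1,\cX)\leq n+1$.
\item We have $c^*T_{X_0}\cong\cO(2)\oplus\cO(1)^p\oplus\cO^{n-p-1}$. The fiber at $0$ of the subbundle $T^+=\cO(2)\oplus\cO(1)^p$ satisfies $T^+_0\cap T_eF'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal contracted locus $E$ containing the given contracted curve, and put $W=\varphi(E)$.
By Lemma \ref{general} (1) and (4), the space of free lines with $c(0)\in E$ has an irreducible component $\cI$ whose evaluation at $\infty$ dominates $X_0$.
The evaluation at $0$ is smooth on the space of free lines, so $\cI$ dominates $E$.
We choose a very general $y\in W$, then the line bundle $H$ for $y$, and then a very general $c$ in a component of the fiber of $\cI$ over $y$.
Thus $c$, $x$ and $e$ are very general in $\cI$, $X_0$ and $E$, respectively, and $e$ is very general in the component $F'$ of $E\cap F$ containing it.
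In particular, $E$ and $F'$ are smooth at $e$, the space $T_eF'$ is the kernel of $d(\varphi|_E)$, and $f=\dim F'$ equals $\dim E-\dim W$.

(1) A contracted locus passing through $e$ contains $E$, so it equals $E$ by maximality.
Hence the contracted rational curves through $e$, which exist by the definition of $E$, lie in $F'$.

(2) Since $e$ is very general in the projective variety $F'$, the curve $r$ belongs to a dominating family of minimal degree on $F'$.
So $r'(0)\neq0$ by Proposition \ref{kebekus}.
A deformation of $r$ in $\cX$ has $A$-degree zero, so it lies in $X_0$, and then in $E$ by the proof of (1).
The deformations sending $0$ to $e$ lie in $F'$, and they form a space of dimension at most $f+1$ by bend-and-break and the minimality of $r$.
By Lemma \ref{semismall},
$$\dim_{[r]}\Hom(\PP^1,\cX)\leq\dim E+f+1\leq n+1.$$

(3) Consider the map $\cI\to X_0\times W$ given by $c\mapsto(c(\infty),\varphi(c(0)))$.
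By bend-and-break on $Y$ and Lemma \ref{general} (2), the images of our lines cannot move while passing through $\varphi(x)$ and $y$.
So the fiber through $c$ is one-dimensional, coming from the reparametrizations fixing $0$ and $\infty$.
Since $c$ is general, the kernel of the differential at $c$ is also one-dimensional, that is,
\begin{equation}\label{kernel}
\{v\in H^0(\PP^1,c^*T_{X_0}) : v(\infty)=0,\ v(0)\in T_eF'\}=\mathbb C\cdot dc(z\partial_z).
\end{equation}
In particular $h^0(c^*T_{X_0}\otimes\cO(-2))=1$.
As $c$ is free of degree $p+2$, this determines the splitting type.
Any vector in $T_0^+$ is the value at $0$ of a section vanishing at $\infty$, so \eqref{kernel} gives $T_0^+\cap T_eF'=0$.
\end{proof}

In the next two lemmas we fix $c$ as in Lemma \ref{position}.
A map $r$ as in (2) will be called \emph{minimal}.
Let $P_\varepsilon\subset\PP^1\times\PP^1$ be the closure of the curve $\{zw=\varepsilon\}$, marked at $(z,w)=(\infty,0)$.
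These curves form a versal deformation of the pointed nodal curve $P_0$.
We write $c\cup r\colon P_0\to X_0$ for the map given by $c(z)$ on $\{w=0\}$ and by $r(w)$ on $\{z=0\}$.

\begin{lemma}\label{two limits}
Let $r$ be minimal.
There is a holomorphic arc $\sigma(s)\in X_{t(s)}$, with $\sigma(0)=x$ and $t(s)\neq0$ for $s\neq0$, and there are two families of pointed lines marked at $\sigma(s)$ which converge to $c$ and to $c\cup r$, respectively.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of pairs consisting of $\varepsilon$ and a map $P_\varepsilon\to\cX$.
By the usual obstruction theory (Theorem II.1.7 of \cite{Ko}), the germ of $\mathcal H$ at $c\cup r$ has an irreducible component $\mathcal H'$ with
$$\dim\mathcal H'\geq\chi(P_0,(c\cup r)^*T_\cX)+1=\iota+n+2.$$
On the other hand, the part $\{\varepsilon=0\}$ has dimension at most $(n+1)+\iota$.
Indeed, $r$ has at most $n+1$ parameters, and the free curve $c$ has $\iota$ parameters once the image of the node is fixed.
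Hence $\varepsilon$ does not vanish identically on $\mathcal H'$.

Suppose that all maps in $\mathcal H'$ have their images in $X_0$.
Those with a fixed $\varepsilon\neq0$ move in dimension at least $\iota+n+1$, whereas $\Hom(\PP^1,X_0)$ has dimension $\iota+n$ at a free line.
So the maps with $\varepsilon\neq0$ form an irreducible family of nonfree lines whose locus contains $x$, contrary to Lemma \ref{general} (1).

Therefore $\mathcal H'$ contains an arc through $c\cup r$ on which neither $\varepsilon$ nor $t$ vanishes identically.
This gives the second family, and we let $\sigma(s)$ be the image of its marked point.
The first family exists because $H^1(\PP^1,c^*T_{X_0}\otimes\cO(-1))=0$.
\end{proof}

\begin{example}
Such a pair of limits occurs for the reducible space $\PP^a\times\PP^a$.
It degenerates to the $\PP^a$-bundle over $\PP^a$ which resolves the cone over a smooth hyperplane section of the Segre variety.
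A line in a fiber meeting the exceptional section is a limit of lines of one factor, and its union with a suitable line in the exceptional section is a limit of lines of the other factor.
Here the two families lie in different connected components of the variety of minimal rational tangents.
\end{example}

The following lemma says that a deformation of $c\cup r$ which stays tangent at $x$ to a deformation of $c$ must contain it.

\begin{lemma}\label{tangency}
Let $r$ be minimal.
Let $f_\lambda\colon P_{\varepsilon(\lambda)}\to X_0$ and $g_\lambda\colon\PP^1\to X_0$ be holomorphic one-parameter deformations of $f_0=c\cup r$ and $g_0=c$, both marked at $x$.
If $f_\lambda$ and $g_\lambda$ have the same tangent direction at the marked point for all $\lambda$, then $\varepsilon\equiv0$.
Moreover, for small $\lambda$ the tree $f_\lambda$ has a bubble and its main component is the pointed line $g_\lambda$.
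\end{lemma}

\begin{proof}
Suppose that $\varepsilon(\lambda)$ vanishes to a finite order $m\geq1$.
We use $z$ as the coordinate on $P_{\varepsilon(\lambda)}$, so that $w=\varepsilon(\lambda)/z$.
In local coordinates of $X_0$ at $e$, the expansion of $f_\lambda$ near the node is
$$f_\lambda(z)=\sum_{i\geq0}a_i(\lambda)z^i+\sum_{j\geq1}b_j(\lambda)\,\varepsilon(\lambda)^jz^{-j},\qquad b_1(0)=r'(0).$$
Thus the coefficient of $\lambda^k$ is holomorphic at $z=0$ for $k<m$.
For $k=m$ it has a simple pole whose residue is a nonzero multiple of $r'(0)$.

Assume that $f_\lambda\equiv g_\lambda\bmod\lambda^k$ on $\PP^1\setminus\{0\}$ for some $1\leq k\leq m$. This holds for $k=1$.
The difference of the terms of order $k$ is a section $v$ of $c^*T_{X_0}$, which is holomorphic if $k<m$ and has just the above pole if $k=m$.
By hypothesis, $v(\infty)=0$ and the derivative of $v$ at $\infty$ is tangent to $c$.
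So the image of $v$ in the normal bundle $\cO(1)^p\oplus\cO^{n-p-1}$ vanishes to order two at $\infty$.

If $k<m$, this image is zero.
Then $v$ comes from a vector field on $\PP^1$ vanishing at $\infty$, and after reparametrizing $g_\lambda$ we obtain the congruence modulo $\lambda^{k+1}$.
By induction we reach $k=m$.
Now the image of $v$ in the trivial bundle $c^*T_{X_0}/T^+$ has at most one simple pole and has a double zero, so it vanishes.
Hence $r'(0)\in T_0^+$.
Since $0\neq r'(0)\in T_eF'$, this contradicts Lemma \ref{position} (3).

Therefore $\varepsilon\equiv0$.
The restriction of $f_\lambda$ to $\{z=0\}$ remains nonconstant, and its restriction to $\{w=0\}$ is a pointed line close to $c$.
By the splitting type of $c$, the tangent direction at $x$ defines an embedding of the germ at $c$ of the space of pointed lines marked at $x$.
So this pointed line is $g_\lambda$.
\end{proof}

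\begin{proposition}\label{unbroken}
No line through a very general point of $X_0$ meets a contracted rational curve.
\end{proposition}

\begin{proof}
Suppose the contrary, and take $c$, $x$, a minimal $r$, and the two families of Lemma \ref{two limits}.

\smallskip
\noindent\emph{Step 1: a degenerating conic.}
For $s\neq0$ the pointed lines marked at $\sigma(s)$ form a copy of $\cC$, in which the two families give two points.
By Proposition \ref{vmrt} (1) they lie on a line or a smooth conic.
Since $\cM$ is projective over $\Delta$, we can choose this curve holomorphically in $s$ after a finite base change, by taking a multisection of the relative Hilbert scheme.
Resolving the closure of these curves, we obtain a smooth surface $\mathcal B$, projective over the $s$-disc with general fiber $\PP^1$, and a holomorphic map $\mathcal B\to\cM$.
The central fiber $B$ is a connected union of smooth rational curves, and its points give trees marked at $x$.
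It contains points $b_1$ and $b_2$ whose trees become $c$ and $c\cup r$, respectively, when the constant components are collapsed.

By Lemma \ref{general} (3), and because $\varphi$ is an embedding near $x$, the tangent direction of $\gamma_b$ at the marked point defines a holomorphic map
$$\tau\colon\mathcal B\longrightarrow\PP(\sigma^*T_{\cX/\Delta}).$$
It has degree 1 or 2 on a general fiber.
Hence $\tau$ is not constant on $B$, and the sum of the degrees of $\tau^*\cO(1)$ on the components of $B$ is at most 2.
By Lemma \ref{general} (3) again, the main component $c_b$ is constant on each connected component of a fiber of $\tau|_B$.

\smallskip
\noindent\emph{Step 2: the two sheets.}
Put $\alpha=\tau(b_1)=\tau(b_2)$ and let $T_i$ be the connected component of $\tau^{-1}(\alpha)$ containing $b_i$.
By Lemma \ref{degree} (1), the trees in $T_1$ have no bubble, while each tree in $T_2$ has a single bubble, attached at $0$ and of the same $H$-degree as $r$.
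In particular $T_1\neq T_2$.
Such a bubble has a nonconstant component joined to the main component by constant ones, if any.
By the minimality of $r$, this component accounts for the whole degree.
So every tree in $T_2$ is of the form $c\cup\tilde r$ with $\tilde r$ minimal, up to constant components.

Since $B$ is connected, $T_i$ contains a point $a_i$ of a component $\Gamma_i$ of $B$ on which $\tau$ is not constant.
We claim that there is an isomorphism $j\colon\Gamma_1\to\Gamma_2$ with $\tau\circ j=\tau$ and $j(a_1)=a_2$.

If $\Gamma_1=\Gamma_2$, then $\tau|_{\Gamma_1}$ has degree at most 2 and is not injective.
So it is a double covering of a projective line, and we take for $j$ the covering involution.

If $\Gamma_1\neq\Gamma_2$, then $\tau$ embeds each $\Gamma_i$ as a projective line and is constant on all other components of $B$.
Thus there is a connected component $T_3$ of a fiber of $\tau$ which contains points $a_1'\in\Gamma_1$ and $a_2'\in\Gamma_2$.
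If $\tau(T_3)=\alpha$, then $a_i'=a_i$ and $T_1=T_3=T_2$, which is false.
Hence the projective lines $\tau(\Gamma_1)$ and $\tau(\Gamma_2)$ have two distinct points in common, and they coincide.
We take $j=(\tau|_{\Gamma_2})^{-1}\circ\tau|_{\Gamma_1}$, and note that $j(a_1')=a_2'$.

\smallskip
\noindent\emph{Step 3: the contradiction.}
We apply Lemma \ref{tangency}, after a finite base change, to the trees $j(b)$ and $b$ for $b\in\Gamma_1$ near $a_1$.
It shows that $j(b)$ has a bubble and that $c_{j(b)}=c_b$, while $b$ has no bubble.
By the identity theorem $\gamma_{j(b)}=\gamma_b$, and so $c_{j(b)}=c_b$, for all $b\in\Gamma_1$.
Moreover, all but finitely many trees in $\Gamma_1$ have no bubble, and all but finitely many trees in $\Gamma_2$ have one.
This excludes $\Gamma_1=\Gamma_2$.
If $\Gamma_1\neq\Gamma_2$, let $b\in\Gamma_1$ tend to $a_1'$.
Then $b$ and $j(b)$ both approach $T_3$, which contradicts Lemma \ref{degree} (2).
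\end{proof}

\section{Varieties of minimal rational tangents of the central fiber}

The remaining arguments are essentially those of Hwang-Mok \cite{HM98}.
We give them in a form which does not use a K\"ahler metric on $X_0$.

\begin{lemma}\label{family}
Let $x\in X_0$ be very general.
For a small neighborhood $U\subset\cX$ of $x$, the space $\cK$ of free pointed lines marked in $U$ is smooth and proper over $U$, and the tangent map $\tau\colon\cK\to\PP(T_{\cX/\Delta})$ is holomorphic.
The polarized manifold $(\cK_x,\tau^*\cO(1))$ is isomorphic to $(\cC,\cO(1))$.
\end{lemma}

\begin{proof}
We take $U$ disjoint from $\Exc$.
The map $\cK\to U$ is a submersion by freeness.
The space $\cK$ is Hausdorff because $c\mapsto\varphi\circ c$ injects it into a moduli space of stable maps.
By Proposition \ref{unbroken}, each tree in $\cM$ marked at $x$ has no bubble, and its main component is free.
Since $\cM$ is proper over $\cX$, the same holds for the trees marked in $U$ if $U$ is small.
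So these trees map continuously to $\cK$.
The image is proper over $U$, hence closed, and it contains the dense part of $\cK$ lying over $t\neq0$.
Thus $\cK$ is proper over $U$.
By Lemma \ref{general} (3), $\tau$ is holomorphic near $\cK_x$ and finite on $\cK_x$, so $\tau^*\cO(1)$ is ample on $\cK_x$.

Restricting to a disc through $x$ transversal to $X_0$, we see that $\cK_x$ is a projective smooth limit of $\cC$.
If $\cC$ is not a Segre variety, then $\cK_x\cong\cC$ by Theorem \ref{known}, and the polarization is determined by its degree.
Let $\cC=\PP^a\times\PP^b$.
The two families of lines on $\cC$ have degree one for the polarization.
So they specialize to unsplit covering families on $\cK_x$ which are numerically independent and have anticanonical degrees $a+1$ and $b+1$.
By Theorem 1.1 of Occhetta \cite{Occ}, a projective manifold of dimension $a+b$ with two such families is $\PP^a\times\PP^b$.
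The polarization has degree one on both families, so it is $\cO(1,1)$.
\end{proof}

\begin{proposition}\label{standard}
For a very general point $x\in X_0$, the map $\tau\colon\cK_x\to\PP(T_xX_0)$ is projectively equivalent to the embedding $\cC\subset\PP^{n-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{family} and the linear normality of $\cC$, the map $\tau|_{\cK_x}$ is a finite linear projection of $\cC\subset\PP^{n-1}$.
It suffices to show that its image spans $T_xX_0$.
The spans at very general points define a saturated subsheaf $\cD\subset T_{X_0}$.

Because $\tau$ is generically an immersion, a general line $c$ has the splitting type in Lemma \ref{position} (3).
Its positive part $T^+$ gives the affine tangent spaces to the images of $\tau$, so it lies in $\cD$.
Let $\alpha$ be the tangent vector of $c$ at $\infty$ and let $\beta\in T^+_\infty$.
We can deform $c$, fixing $c(0)$, so that $c(\infty)$ moves in the direction $\beta$.
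The variation fields vanish at $0$, so they lie in the positive parts, and the surface swept out is tangent to $\cD$.
Hence the Frobenius bracket $\wedge^2\cD\to T_{X_0}/\cD$ annihilates $\alpha\wedge\beta$.
By Proposition \ref{vmrt} (2) these vectors span $\wedge^2\cD_x$, so $\cD$ is integrable.

Suppose that $\cD$ has corank $k>0$.
A general line avoids the set of codimension at least 2 where $\cD$ is not a subbundle, and it lies in a leaf.
The Bott connection shows that $\det(T_{X_0}/\cD)$ has degree zero on it.
Since $\Pic(X_0)\subset H^2(X_0,\mathbb Z)\cong\mathbb Z$, this line bundle is trivial, and we obtain a nonzero holomorphic $k$-form on $X_0$.
By Hodge symmetry on the Moishezon manifold $X_0$, this contradicts $H^k(X_0,\cO)=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Let $G\subset\GL(n,\mathbb C)$ be the linear automorphism group of the affine cone over $\cC$.
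It is reductive, so $\GL(n,\mathbb C)/G$ is affine and embeds as a closed orbit in a representation of $\GL(n,\mathbb C)$.
The varieties of minimal rational tangents define a holomorphic $G$-structure on $T_{\cX/\Delta}$ over $\cX\setminus X_0$.
We regard it as a section of the vector bundle associated to this representation, with values in the closed orbit.

Take $x$ as in Proposition \ref{standard}.
Since $\cC$ is locally rigid and linearly normal, Lemma \ref{family} shows that the $G$-structure extends to a neighborhood of $x$ in $\cX$.
The divisor $X_0$ is connected, so the section extends to all of $\cX$ by the theorem of Hartogs, and its values remain in the closed orbit.
The resulting $G$-structure on $X_0$ is flat, because the holomorphic curvature tensors obstructing flatness vanish for $t\neq0$.
By Ochiai \cite{Och} (see also \cite{HM98}), a compact simply connected complex manifold with a flat $G$-structure modeled on an irreducible compact Hermitian symmetric space $S$ of rank at least 2 is biholomorphic to $S$.
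Therefore $X_0\cong S$.
\qed

\end{document}
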